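\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\GCD}{GCD}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\hk}{hk}

\begin{document}

\title{How far the parking space extends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for all coprime $a$ and $b$, the representation of $S_a$ on $(a,b)$-parking functions is the restriction of a representation of $S_{a+2}$, and that $2$ cannot be replaced by $3$. In particular, the classical parking representation of $S_n$ always extends to $S_{n+2}$. We then show that the largest $k$ for which the classical representation extends to $S_{n+k}$ is asymptotic to $12\log n/\log\log n$. Permutation actions behave differently: for large $n$, the action on the set of parking functions, which Konvalinka and Tewari extended to $S_{n+1}$, does not extend to $S_{n+2}$.
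\end{abstract}

\maketitle

\section{Introduction}

Parking functions go back to the work of Konheim and Weiss \cite{KW66} on hashing. They entered representation theory through Haiman's study of diagonal coinvariants \cite{Hai94}, which features the representation $\rho_n$ of $S_n$ obtained by permuting the entries of parking functions of length $n$. For coprime $a$ and $b$ there is a rational analogue $\rho_{a,b}$, a representation of $S_a$, with $\rho_{n,n+1}=\rho_n$; see \cite{ALW16}. We say that a representation of $S_a$ \emph{extends} to $S_{a+k}$ if it is isomorphic to the restriction of a representation of that group.

\medskip

Berget and Rhoades \cite{BR14} discovered that $\rho_n$ extends to $S_{n+1}$, and they raised the problem of finding the greatest $k$ for which a given $S_n$-module extends to $S_{n+k}$. Konvalinka and Tewari \cite{KT21} constructed extensions of $\rho_n$ to $S_{n+1}$ that come from actions on sets, and computed their characters. Their construction also extends $\rho_{a,b}$ to $S_{a+1}$, provided that $b$ divides $a+1$. Konvalinka, Sulzgruber and Tewari \cite{KST21} realized one of these actions on the lattice points of a trimmed permutahedron, proving its $h$-positivity. The work of Reineke, Rhoades and Tewari \cite{RRT23} on orbit harmonics identifies the resulting module with that of Berget and Rhoades. Analogues in type $B$ and for complete bipartite graphs were recently studied in \cite{ADLM26} and \cite{Woo26}. Each of these extensions adds a single letter.

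\medskip

In this article we go beyond one letter. We extend every $\rho_{a,b}$ by two letters, with no divisibility hypothesis, and this is the most that can be done for all pairs $(a,b)$. For $\rho_n$ we answer the question of Berget and Rhoades asymptotically: the number of letters that can be added is unbounded, and it is governed by the values of characters on $3$-cycles. Finally, we show that for large $n$ the theorem of Konvalinka and Tewari is optimal among actions on sets, so the passage to linear representations is necessary.

\section{Background}

We follow \cite{St99,Mac95} for symmetric functions. All representations are complex and finite-dimensional. The group $S_a$ is embedded in $S_{a+k}$ as the pointwise stabilizer of the last $k$ letters. We write $\ell(\pi)$ for the number of cycles of $\pi\in S_a$.

\subsection{Symmetric functions}
Let $\Lambda=\bigoplus_n\Lambda_n$ be the ring of symmetric functions over $\Z$, with its bases $e_\lambda$, $h_\lambda$ and $s_\lambda$, its involution $\omega$, and its usual scalar product. We write $\chi^\lambda$ for the irreducible character indexed by $\lambda$, and $f^\lambda$ and $f^{\lambda/\mu}$ for numbers of standard tableaux. The content and hook length of a cell $u$ are denoted by $\ct(u)$ and $\hk(u)$.

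A representation is determined by the multiplicities of its irreducible constituents, and restriction is adjoint to multiplication by $h_1$. This gives the following criterion.

\begin{lemma}\label{lem:criterion}
A representation $M$ of $S_a$ extends to $S_{a+k}$ if and only if there is an additive map $\phi\colon\Lambda_{a+k}\to\Z$ such that $\phi(s_\lambda)\geq0$ for all $\lambda\vdash a+k$, and $\phi(h_1^kg)=\langle\Frob(M),g\rangle$ for all $g\in\Lambda_a$.
\end{lemma}

\subsection{Parking functions}
Let $a$ and $b$ be coprime positive integers. An \emph{$(a,b)$-parking function} is a sequence of $a$ nonnegative integers whose $i$th smallest entry is at most $(i-1)b/a$ for every $i$. Permuting entries gives the representation $\rho_{a,b}$. We write $\PF_n$ for the $S_n$-set of $(n,n+1)$-parking functions. It is well known \cite{ALW16} that
\begin{equation}\label{eq:char}
\chi_{\rho_{a,b}}(\pi)=b^{\ell(\pi)-1},\qquad\text{or equivalently}\qquad \langle\Frob(\rho_{a,b}),g\rangle=\frac{g(1^b)}{b}\quad(g\in\Lambda_a).
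\end{equation}
Here $g(1^b)$ is the value of $g$ when $b$ variables equal $1$ and the others vanish. Comparing characters shows that
\begin{equation}\label{eq:tensor}
\rho_{a,bb'}\cong\rho_{a,b}\otimes\rho_{a,b'}
\end{equation}
whenever $b$ and $b'$ are both coprime to $a$.

\section{Main results}

Our first result strengthens the extension statements of \cite[Theorems 3.1 and 6.1]{KT21} in the setting of linear representations.

\begin{theorem}\label{thm:two}
For all coprime positive integers $a$ and $b$, the representation $\rho_{a,b}$ extends to $S_{a+2}$. In particular, $\rho_n$ extends to $S_{n+2}$ for every $n\geq 1$. On the other hand, $\rho_{a,2}$ does not extend to $S_{a+3}$ for any odd $a\geq3$.
\end{theorem}

When $\GCD(a+2,b)=1$, as happens for $\rho_n$, the extension and its character are given explicitly in Proposition~\ref{prop:coprime}.

\medskip

Next, let $\kappa(n)$ be the largest $k$ such that $\rho_n$ extends to $S_{n+k}$. For $k\geq3$, let $\delta_k$ be the smallest degree of a character of $S_k$ that is negative on $3$-cycles.

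\begin{theorem}\label{thm:growth}
For all sufficiently large $n$ and all $k\geq3$, the representation $\rho_n$ extends to $S_{n+k}$ if $k^8\delta_k\leq n^6$, and it does not extend if $\delta_k>n^6$. Consequently,
\[
\kappa(n)=\frac{12\log n}{\log\log n-\log\log\log n+O(1)}\sim\frac{12\log n}{\log\log n}.
\]
\end{theorem}

Our last result concerns actions on sets. By \cite{KT21}, the $S_n$-set $\PF_n$ is always the restriction of an $S_{n+1}$-set.

\begin{theorem}\label{thm:sets}
For all sufficiently large $n$, there is no $S_{n+2}$-set whose restriction to $S_n$ is isomorphic to $\PF_n$ as an $S_n$-set.
\end{theorem}

\section{Adding two letters}\label{sec:two}

By \eqref{eq:tensor}, the existence part of Theorem~\ref{thm:two} reduces to two cases, which we treat by different methods.

\subsection{The case \texorpdfstring{$\GCD(a+2,b)=1$}{GCD(a+2,b)=1}}
Set $W=W(q)\coloneqq\sum_{i=0}^{b-1}q^{i-(b-1)/2}$. Let $\mathbf h\in\mathfrak{sl}_2$ be the standard Cartan element, and let $V_d$ be the irreducible $\mathfrak{sl}_2$-module of dimension $d$. We use the finite-dimensional simple module of the rational Cherednik algebra of $S_N$ at parameter $b/N$, through the following result of \cite[Section 1]{BEG03}. Its $\mathfrak{sl}_2$-action is also described in \cite[Section 2.2]{Stu18}, where it is used to prove parity-unimodality.

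\begin{theorem}[Berest--Etingof--Ginzburg]\label{thm:BEG}
If $\GCD(N,b)=1$, there is a finite-dimensional space $L_{N,b}$ with commuting actions of $S_N$ and $\mathfrak{sl}_2$ such that every $\pi\in S_N$ of cycle type $\lambda$ satisfies
\[
\tr(\pi q^{\mathbf h})=\frac{1}{W(q)}\prod_iW(q^{\lambda_i}).
\]
\end{theorem}

For a Laurent polynomial $F$ in $q$, define
\[
\psi(F)\coloneqq\frac12\sum_{u\in\Z}u\,[q^{ub}]\bigl((q-q^{-1})F\bigr).
\]
The character of $V_d$ is $(q^d-q^{-d})/(q-q^{-1})$. So $\psi$ sends it to $d/b$ if $b\mid d$, and to $0$ otherwise.

\begin{lemma}\label{lem:psi}
For every $F\in\C[q,q^{-1}]$ we have $\psi(W^2F)=F(1)$.
\end{lemma}

\begin{proof}
Let $G\coloneqq(q^{1/2}+q^{-1/2})WF=\sum_iG_iq^i$, where $i$ runs over $b/2+\Z$. Then $(q-q^{-1})W^2F=(q^{b/2}-q^{-b/2})G$, and so
\[
\psi(W^2F)=\frac12\sum_uu\,(G_{ub-b/2}-G_{ub+b/2})=\frac12\sum_uG_{ub+b/2}.
\]
The coefficients of $(q^{1/2}+q^{-1/2})W$ are $1,2,\dots,2,1$, at the exponents $-b/2,\dots,b/2$. They add up to $2$ over each class of $b/2+\Z$ modulo $b$. Hence the last sum equals $2F(1)$.
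\end{proof}

\begin{proposition}\label{prop:coprime}
Suppose that $b$ is coprime to both $a$ and $a+2$. Write $L_{a+2,b}=\bigoplus_dM_d\otimes V_d$, where the $M_d$ are $S_{a+2}$-modules. Then
\[
U\coloneqq\bigoplus_{u\geq1}M_{ub}^{\oplus u}
\]
restricts to $\rho_{a,b}$. Its character at cycle type $\lambda\vdash a+2$ is $\psi\bigl(W(q)^{-1}\prod_iW(q^{\lambda_i})\bigr)$.
\end{proposition}

\begin{proof}
The character formula follows from the values of $\psi$ on the characters of the $V_d$. If $\pi\in S_a$ has cycle type $\mu\vdash a$, then $\chi_U(\pi)=\psi(W^2F)$ with $F=W(q)^{-1}\prod_iW(q^{\mu_i})$. By Theorem~\ref{thm:BEG} for the pair $(a,b)$, this $F$ is a Laurent polynomial in $q$. Lemma~\ref{lem:psi} now gives $\chi_U(\pi)=F(1)=b^{\ell(\pi)-1}$.
\end{proof}

\begin{example}
Take $a=3$ and $b=4$. The lowest weight of $L_{5,4}$ is $-6$. Its weight spaces of weights $-5$ and $-3$ have Frobenius characteristics $s_{41}$ and $h_{311}$. Thus $\Frob(U)=h_{311}-s_{41}=s_5+s_{41}+s_{32}+s_{311}$, which restricts to $5s_3+5s_{21}+s_{111}=\Frob(\rho_3)$.
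\end{example}

\subsection{The case of an odd prime dividing \texorpdfstring{$a+2$}{a+2}}
Let $p$ be an odd prime dividing $a+2$. Denote by $g\mapsto\overline g$ the ring homomorphism $\Lambda\to\Z[e_1,\dots,e_{p-1}]$ that sends $e_p$ to $1$ and $e_i$ to $0$ for $i>p$. The \emph{value} of a monomial is obtained by substituting $\binom pi$ for $e_i$, and this substitution turns $\overline g$ into $g(1^p)$. A monomial with at least three factors has value divisible by $p^3$.

For $g\in\Lambda_{a+2}$, define $\phi(g)\in\Z$ by replacing each monomial of $\overline g$ by the integer nearest to $p^{-3}$ times its value. If $g\in\Lambda_a$, then $\overline g$ has no constant term because $p\nmid a$. So no rounding occurs for $e_1^2g$, and
\begin{equation}\label{eq:phirestrict}
\phi(h_1^2g)=g(1^p)/p\qquad(g\in\Lambda_a).
\end{equation}

It remains to show that $\phi(s_\lambda)\geq0$. Note that $\overline{s_\lambda}$ vanishes if $\lambda$ has more than $p$ rows, and is unchanged when a column of length $p$ is deleted. We therefore fix $\lambda=(\lambda_1,\dots,\lambda_p)$ with $\lambda_p=0$ and size divisible by $p$. In each monomial of $\overline{s_\lambda}$ the indices add up to a multiple of $p$, so
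\[
\overline{s_\lambda}=c_0+\sum_{r=1}^{(p-1)/2}c_r\,e_re_{p-r}+(\text{monomials with at least three factors}).
\]
Set
\begin{gather*}
D\coloneqq s_\lambda(1^p),\qquad T\coloneqq\sum_{r\geq1}|c_r|,\qquad w\coloneqq\lambda_1,\\
l_i\coloneqq\lambda_i+p-i,\qquad t_{ij}\coloneqq\lfloor(l_i-l_j)/p\rfloor,\qquad t\coloneqq t_{1p}.
\end{gather*}
Call $\lambda$ \emph{regular} if the $l_i$ are distinct modulo $p$.

\begin{lemma}\label{lem:paths}
\leavevmode
\begin{enumerate}
\item If $\lambda$ is regular, then $c_0$ is the sign of the permutation that sorts the residues of $l_1,\dots,l_p$ into the order $p-1,\dots,0$. Moreover,
\[
T=\sum_{i<j}\binom{t_{ij}+1}2\leq\binom w2\qquad\text{and}\qquad\sum_{r\geq1}c_r=-c_0T.
\]
\item If $\lambda$ is not regular, then $c_0=0$ and $T\leq2t^2$. If in addition $p=3$, then $T=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the digraph on the nonnegative integers with an edge $z\to z-r$ of weight $(-1)^{r-1}e_r$ for each $z\geq p$ and $1\leq r\leq p$. Let $P(l,v)$ be the total weight of the paths from $l$ to $v$. When we work in $p$ variables, each variable $x$ satisfies $x^z=\sum_r(-1)^{r-1}e_rx^{z-r}$ for $z\geq p$. Hence $x^l=\sum_{v<p}P(l,v)x^v$, and the bialternant formula gives $s_\lambda=\det\bigl(P(l_i,p-j)\bigr)$.

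By the Lindstr\"om--Gessel--Viennot lemma, this determinant is a signed sum over families of vertex-disjoint paths from the $l_i$ to $\{0,\dots,p-1\}$. Steps of length $p$ have weight $1$ once we set $e_p=1$. Call the other steps \emph{short}. A family is determined by its short steps, and these start in the interval $[p,l_1]$. This interval contains $w$ integers, at most $t$ of which lie in any one residue class modulo $p$. A family without short steps exists exactly when $\lambda$ is regular, which gives the claims about $c_0$.

Suppose that $\lambda$ is regular, and take a family with exactly two short steps, starting at $z>z'$. Each class contains one source and one sink. So the two steps go in opposite directions between two classes, say those of $l_i\equiv z$ and $l_j\equiv z'$. The step at $z$ is taken by the path from $l_i$, so $z\leq l_i$. It lands on the largest vertex below $z$ in the class of $z'$, and therefore the same path takes the step at $z'$. The path from $l_j$ then has no short step and avoids $z'$, so $l_j<z'$.

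Conversely, every choice of $l_j<z'<z\leq l_i$ with $z\equiv l_i$ and $z'\equiv l_j$ gives one such family. There are $\binom{t_{ij}+1}2$ choices for each pair $i<j$, and at most $\binom w2$ in all. Every path ends in the class where it began, so the family contributes $c_0(-1)^{r-1}(-1)^{p-r-1}e_re_{p-r}=-c_0e_re_{p-r}$ for some $r$. This proves (1).

Now suppose that $\lambda$ is not regular. Since $\sum_il_i\equiv0+1+\dots+(p-1)\pmod p$, the $l_i$ cannot miss exactly one class. Every missed class must be entered by a short step. Thus a family with two short steps can exist only if exactly two classes are missed. The steps then end in these two classes, and the multiset of their starting classes is forced. There are at most $t^2$ choices for the starting points and two ways to assign the missed classes to them, so $T\leq2t^2$. If $p=3$, all the $l_i$ lie in one class, and the two short steps have lengths $1$ and $2$ and belong to different paths. Exchanging the lengths preserves the weight and reverses the sign, so $c_1=0$.
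\end{proof}

\begin{lemma}\label{lem:dim}
Let $D_w\coloneqq\binom{w+p-1}{p-1}$. Then $D\geq D_w$. If $\lambda_2>\lambda_{p-1}$, then $D\geq\frac{p-1}2D_w$.
\end{lemma}

\begin{proof}
We argue for all partitions with $\lambda_p=0$, of any size. By Weyl's dimension formula, adding a column of length $r<p$ multiplies $D$ by $\prod_{i\leq r<j}\bigl(1+1/(l_i-l_j)\bigr)$. For each $d\in\{1,\dots,p-1\}$ this product has a factor with $j-i=d$, and there $l_i-l_j\leq w+d$. So the product is at least $\prod_d\frac{w+d+1}{w+d}=D_{w+1}/D_w$.

For the first claim, build $\lambda$ from the empty partition. For the second, build it from a column of length $r$ with $2\leq r\leq p-2$, and use $\binom pr\geq\frac{p-1}2D_1$.
\end{proof}

\begin{proposition}\label{prop:prime}
If $p$ is an odd prime dividing $a+2$, then $\rho_{a,p}$ extends to $S_{a+2}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:criterion} and \eqref{eq:phirestrict}, it suffices to prove that $\phi(s_\lambda)\geq0$. Let $\theta_r$ be the integer nearest to $\binom pr^2/p^3$, minus that number. Then
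\[
\phi(s_\lambda)=\frac{D-c_0}{p^3}+\sum_{r\geq1}\theta_rc_r.
\]

First let $p=3$, so that $\theta_1=-1/3$. If $\lambda$ is not regular, then $\phi(s_\lambda)=D/27$. Otherwise $A\coloneqq l_1-l_2$ and $B\coloneqq l_2-l_3$ satisfy $A\equiv B\equiv\pm1\pmod3$. If $A\equiv1$, then $c_0=1$ and $c_1\leq0$, and we are done. If $A=3x+2$ and $B=3y+2$, then $c_0=-1$ and $c_1=\binom{x+1}2+\binom{y+1}2+\binom{x+y+2}2$. Substituting $D=AB(A+B)/2$ gives $\phi(s_\lambda)=xy(x+y+2)/2\geq0$.

\medskip

Now let $p\geq5$ and $\theta\coloneqq\max_r|\theta_r|$. Since $p\theta_r\in\Z$, we have $p^3\theta\leq p^2(p-1)/2$. For $p=5$, direct computation gives $p^3\theta=25$. As $\phi(s_\lambda)$ is an integer, we only need $\phi(s_\lambda)>-1$, and this follows from
\begin{equation}\label{eq:goal}
D\geq p^3\theta\,T-p^3+2.
\end{equation}
The right-hand side is negative for $T\leq2$, so we assume that $T\geq3$.

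\medskip

\textsf{Case I:} $\lambda$ is regular and $\lambda_2>\lambda_{p-1}$. Here $T\leq\binom w2$, so $w\geq3$, and $D\geq\frac{p-1}2D_w$.

For $p\geq7$ we claim that $D_w\geq p^2\bigl(\binom w2-2\bigr)$, which implies \eqref{eq:goal}. For $w=3$ and $w=4$ the claim reads $(p+1)(p+2)\geq6p$ and $(p+1)(p+2)(p+3)\geq96p$, and both hold. It follows for larger $w$ by induction, because for $w\geq4$
\[
\frac{D_{w+1}}{D_w}\geq\frac{w+7}{w+1}\geq\frac{\binom{w+1}2-2}{\binom w2-2}.
\]

For $p=5$ we need $2D_w\geq25\binom w2-123$. This is clear for $w=3,4$. For $w\geq5$ we even have $2D_w\geq25\binom w2$, since $252\geq250$ and $\frac{w+5}{w+1}\geq\frac{w+1}{w-1}$.

\medskip

\textsf{Case II:} $\lambda$ is not regular, or $\lambda_2=\lambda_{p-1}$. We first note that
\begin{equation}\label{eq:Tbound}
T\leq(p-1)\binom{t+1}2.
\end{equation}
If $\lambda$ is not regular, this follows from $T\leq2t^2$. Otherwise $t_{ij}=0$ for $1<i<j<p$, and $t_{1j}+t_{jp}\leq t$ for $1<j<p$. So \eqref{eq:Tbound} follows from Lemma~\ref{lem:paths}(1) and the superadditivity of $x\mapsto\binom{x+1}2$. We also record that
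\begin{equation}\label{eq:binom}
\binom{2p}{p-1}\geq\frac32p^2(p-1)^2\qquad(p\geq7).
\end{equation}
Indeed, $3003\geq2646$, and increasing $p$ by $1$ more than triples the left side and less than doubles the right side.

Suppose that $t\geq2$. Then
\[
D\geq D_w=\binom{l_1}{p-1}\geq\binom{tp}{p-1}\geq\Bigl(\frac t2\Bigr)^{p-1}\binom{2p}{p-1}.
\]
For $p\geq7$, combining this with \eqref{eq:Tbound}, \eqref{eq:binom} and $\binom{t+1}2\leq3(t/2)^2$ gives $D\geq p^3\theta T$. For $p=5$ and $t=2$ we have $D\geq210>25\cdot12-123$. For $p=5$ and $t\geq3$ we have $D\geq210(t/2)^4\geq50t(t+1)\geq25T$.

Finally suppose that $t\leq1$, that is, $w\leq p$. Since $T\geq3$, the partition $\lambda$ is regular and $w\geq3$. Write $y\coloneqq\lambda_2=\lambda_{p-1}$. The numbers $l_2,\dots,l_{p-1}$ are $y+p-2,\dots,y+1$, and none of them is congruent to $l_p=0$. Hence $y\equiv0$ or $1\pmod p$. The size of $\lambda$ is divisible by $p$, so $w\equiv2y$, and this forces $w=p$. Thus $D\geq\binom{2p-1}{p-1}\geq\frac12\binom{2p}{p-1}$, while $T\leq p-1$. We obtain $D\geq p^3\theta T$ from \eqref{eq:binom} if $p\geq7$, and from $126\geq100$ if $p=5$.
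\end{proof}

\subsection*{Proof of Theorem~\ref{thm:two}}
Write $b=b'p_1\cdots p_r$, where $\GCD(b',a+2)=1$ and the $p_i$ are primes dividing $a+2$, not necessarily distinct. The $p_i$ are odd because $\GCD(a,b)=1$. By Propositions~\ref{prop:coprime} and~\ref{prop:prime}, each of $\rho_{a,b'},\rho_{a,p_1},\dots,\rho_{a,p_r}$ extends to $S_{a+2}$. By \eqref{eq:tensor}, the tensor product of these extensions extends $\rho_{a,b}$.

\medskip

Now let $b=2$ and $a\geq3$, and suppose that $\phi$ is as in Lemma~\ref{lem:criterion} with $k=3$. A partition $\lambda\vdash a+3$ with more than two rows contains a partition of $a$ with more than two rows. The latter does not occur in $\rho_{a,2}$, so $\phi(s_\lambda)=0$. For the remaining $\lambda$, put $g_d\coloneqq\phi(s_\lambda)$ with $d=\lambda_1-\lambda_2$. Apply $\phi$ to $h_1^3s_\mu$ for the two-row shapes $\mu\vdash a$ with $\mu_1-\mu_2=1$ and $3$. This gives
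\[
2g_0+3g_2+g_4=1,\qquad g_0+3g_2+3g_4+g_6=2.
\]
The first equation forces $g_4=1$, which contradicts the second. \qed

\section{The growth of \texorpdfstring{$\kappa(n)$}{kappa(n)}}\label{sec:growth}

In this section $n$ is large, $b\coloneqq n+1$ and $N\coloneqq n+k$. Tensoring with the sign character does not affect extendability, so we work with $\rho_n\otimes\sgn$. Let $\varepsilon(g)\coloneqq(\omega g)(1^b)$, so that $\varepsilon$ is a ring homomorphism with $\varepsilon(h_i)=\binom bi$. By Lemma~\ref{lem:criterion}, $\rho_n$ extends to $S_N$ if and only if some additive map $\phi\colon\Lambda_N\to\Z$ is nonnegative on Schur functions and satisfies
\begin{equation}\label{eq:target}
\phi(h_1^kg)=\varepsilon(g)/b\qquad(g\in\Lambda_n).
\end{equation}
The right-hand side is an integer by \eqref{eq:char}.

For $0\leq j\leq n$, define a character $\Theta_j$ of $S_j$ by
\begin{equation}\label{eq:Theta}
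\Theta_j\coloneqq\sum_{\eta\vdash j}\frac{\varepsilon(h_{n-j}s_\eta)}b\chi^\eta,\qquad\text{so that}\qquad\Theta_j(\pi)=\binom b{j+1}\sgn(\pi)\,b^{\ell(\pi)-1}.
\end{equation}
Since $h_1^ks_\eta=\sum_\nu f^{\nu/\eta}s_\nu$, condition \eqref{eq:target} for all $g\in h_{n-j}\Lambda_j$ is equivalent to
\begin{equation}\label{eq:layer}
\sum_{\nu\vdash j+k}\phi(h_{n-j}s_\nu)\,\chi^\nu|_{S_j}=\Theta_j.
\end{equation}
We will see that the only serious obstacle is $j=3$.

\subsection{Three lemmas}
For $\nu\vdash m$, let $\gamma(\nu)\coloneqq\sum_{u\in\nu}\ct(u)^2-\binom m2$. The sum of the squares of the Jucys--Murphy elements is $\binom m2$ plus the sum of all $3$-cycles. This gives the classical formula
\begin{equation}\label{eq:3cycle}
\frac{\chi^\nu((123))}{f^\nu}=\frac{3\gamma(\nu)}{m(m-1)(m-2)}.
\end{equation}

\begin{lemma}\label{lem:delta}
For $m\geq3$ we have $\delta_m\leq\delta_{m+1}\leq(m+1)\delta_m$ and
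\[
(3\ee/2)^{-m/2}\sqrt{m!}\leq\delta_m\leq\sqrt{m!}.
\]
If $\nu\vdash m\geq5$ and $\gamma(\nu)\leq0$, then $f^\nu\geq\delta_{m-2}$.
\end{lemma}

\begin{proof}
The first two inequalities follow by restricting and inducing. The regular character vanishes on $3$-cycles, so some irreducible character is negative on them. The minimum $\delta_m$ is attained by an irreducible character $\chi^\nu$, whence $\delta_m\leq\sqrt{m!}$. For this $\nu$, the identity $\sum_u\hk(u)^2=m^2+\sum_u\ct(u)^2$ from \cite[I.1, Example 5]{Mac95} gives $\sum_u\hk(u)^2\leq3m^2/2$. By the AM--GM inequality, $\prod_u\hk(u)\leq(3m/2)^{m/2}$. The lower bound follows from the hook length formula and $m^m\leq\ee^mm!$.

Suppose that $\gamma(\nu)\leq0$ and $f^\nu<\delta_{m-2}$. Then all constituents of $\chi^\nu|_{S_{m-2}}$ are nonnegative on $3$-cycles, so they all vanish there. Hence $\gamma$ vanishes on $\nu$ and on every partition obtained from $\nu$ by removing one or two cells. Two successively removed cells then have squared contents $m-1$ and $m-2$. These cannot both be perfect squares.
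\end{proof}

\begin{lemma}\label{lem:round}
For each $j\geq1$ there is a constant $C$ with the following property. Let $m\geq2j$, let $\Theta$ be a virtual character of $S_j$, and let $B\geq\sum_{\nu\vdash m}f^\nu$. Suppose that real numbers $x_\nu\geq m^CBf^\nu/m!$ $(\nu\vdash m)$ satisfy
\[
\Bigl|\Theta(\pi)-\sum_\nu x_\nu\chi^\nu(\pi)\Bigr|\leq B\qquad(\pi\in S_j).
\]
Then there are integers $y_\nu\geq0$ with $\sum_\nu y_\nu\chi^\nu|_{S_j}=\Theta$ and $\sum_\nu|y_\nu-x_\nu|f^\nu\leq m^CB$.
\end{lemma}

\begin{proof}
All implied constants depend only on $j$. Call $\nu$ \emph{special} if it arises from some $\eta\vdash j$ by adding $m-j$ cells to the first row. In that case $f^\nu\leq m^j$, and $\chi^\nu|_{S_j}$ is $\chi^\eta$ plus characters indexed by partitions with a longer first row. (A similar triangularity is used in \cite{ADLM26}.) Inverting this unitriangular system gives an integer $Z\leq m^{O(1)}B$ with the following property. Every virtual character of $S_j$ with values bounded by $B$ is the restriction of an integer combination of special characters with coefficients bounded by $Z$.

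Put $z_\nu\coloneqq Z$ for special $\nu$, and $z_\nu\coloneqq0$ otherwise. Let $\sum_\nu\xi_\nu\chi^\nu$ be the class function on $S_m$ that agrees with $\Theta-\sum_\nu(x_\nu+z_\nu)\chi^\nu$ on $S_j$ and vanishes on the classes that miss $S_j$. Its values are bounded by $m^{O(1)}B$, and it is supported on at most $m^j$ permutations. Hence $|\xi_\nu|\leq m^{O(1)}Bf^\nu/m!$, and $x_\nu+\xi_\nu\geq0$ if $C$ is large enough.

The virtual character $\Theta-\sum_\nu(\lfloor x_\nu+\xi_\nu\rfloor+z_\nu)\chi^\nu|_{S_j}$ has values bounded by $\sum_\nu f^\nu\leq B$. It therefore equals $\sum_\nu z'_\nu\chi^\nu|_{S_j}$ for some integers $z'_\nu$ with $|z'_\nu|\leq z_\nu$. Take $y_\nu\coloneqq\lfloor x_\nu+\xi_\nu\rfloor+z_\nu+z'_\nu$. The final estimate follows from $\sum_\nu(f^\nu)^2=m!$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $1\leq k\leq\sqrt n$ and $j\geq0$. Let $\lambda=(n-j,\nu)$ be a partition of $N$, so that $\nu\vdash m\coloneqq j+k$. For large $n$, the following hold.
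\begin{enumerate}
\item If $j\leq\sqrt n$, then $\varepsilon(s_\lambda)/b^{k+1}\geq c\,n^{2j}f^\nu/\bigl((j+1)!\,m!\bigr)$, where $c>0$ is an absolute constant.
\item For every $j$, we have $\varepsilon(s_\lambda)\geq\ee^{j-2k-1}/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\varepsilon(s_\lambda)$ counts fillings of $\lambda$ from $\{1,\dots,b\}$ that increase strictly along rows and weakly down columns. Consider those whose first row begins with $1,\dots,m$ and whose other rows contain $m$ distinct numbers. Counting them gives
\[
\varepsilon(s_\lambda)\geq\binom{b-m}{j+1}\binom bmf^\nu\geq\frac{(b-2m)^{2j+k+1}}{(j+1)!\,m!}f^\nu.
\]
This proves (1), since $(1-2m/b)^{2m}$ is bounded away from $0$ for $m\leq2\sqrt n$.

For (2), the hook content formula gives $\varepsilon(s_\lambda)=\frac{f^\lambda}{N!}\prod_{u\in\lambda}(b-\ct(u))$. Let $L\coloneqq\lambda_1$, and let $G$ be the geometric mean of $b,b-1,\dots,b-L+1$. In every row of $\lambda$, the geometric mean of the factors $b-\ct(u)$ is at least $G$. Moreover,
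\[
\log G\geq\frac1L\int_{b-L}^b\log x\,dx=\log b-1+\frac{b-L}L\log\frac b{b-L}\geq\log b-1+\frac{j+1}b.
\]
Hence $\varepsilon(s_\lambda)\geq\ee^j(b/\ee)^N/N!$. To finish, use $N!\leq\ee N(N/\ee)^N$ and $(b/N)^N\geq\ee^{-2k}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:growth}: the obstruction}
It suffices to treat the smallest $k$ with $\delta_k>n^6$. By Lemma~\ref{lem:delta}, $m\coloneqq k+3$ is $O(\log n)$. Suppose that $\rho_n$ extends to $S_{n+k}$. By \eqref{eq:layer} with $j=3$, there is a character of $S_m$ that restricts to $\Theta_3$. Its degree is $b^2\binom b4\leq n^6$, and its value on $3$-cycles is $\binom b4$. So it has a constituent $\chi^\nu$ with $\chi^\nu((123))/f^\nu\leq b^{-2}$. Since $\gamma(\nu)$ is an integer and $m^3<3b^2$, equation \eqref{eq:3cycle} forces $\gamma(\nu)\leq0$. Lemma~\ref{lem:delta} then gives $\delta_k\leq\delta_{k+1}\leq f^\nu\leq n^6$, a contradiction.

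\subsection*{Proof of Theorem~\ref{thm:growth}: the construction}
It suffices to treat the largest $k$ with $k^8\delta_k\leq n^6$. By Lemma~\ref{lem:delta}, $k\to\infty$ and $k=O(\log n/\log\log n)$. In particular, $C^k=n^{o(1)}$ for every constant $C>0$. Using Lemma~\ref{lem:delta} again, together with the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:sizes}
k!\leq n^{12+o(1)},\qquad\sum_{\nu\vdash m}f^\nu\leq\sqrt{2^mm!}\leq n^{6+o(1)}\quad(m\leq k+9).
\end{equation}

The rational-valued map $\phi_0\coloneqq\varepsilon/b^{k+1}$ on $\Lambda_N$ satisfies \eqref{eq:target} and is nonnegative on Schur functions. We will modify it to an integer-valued map $\phi$, and we write $\Delta\coloneqq\phi-\phi_0$. The \emph{level} of $\lambda\vdash N$ is $n-\lambda_1$, and $\bar\lambda$ denotes $\lambda$ without its first row. Note that $\phi_0(s_\lambda)=0$ at levels below $-1$. We put $\phi(s_\lambda)\coloneqq0$ at all negative levels.

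\medskip

\textsf{Step 1: levels $0$ to $9$.} For $j=0,\dots,9$ in turn, we choose nonnegative integers $\phi(s_\lambda)$ at level $j$ so that \eqref{eq:layer} holds for $j$ and
\begin{equation}\label{eq:E}
E_j\coloneqq\sum_{\lambda_1\geq n-j}f^{\bar\lambda}\,|\Delta(s_\lambda)|\leq n^{6+o(1)}.
\end{equation}
Put $m\coloneqq j+k$. For $\lambda$ of level between $-1$ and $j$, the shape $\lambda/(n-j)$ consists of $\bar\lambda$ and a row of at most $10$ cells. Hence
\begin{equation}\label{eq:skew}
h_{n-j}h_1^m=\sum_{\lambda_1\geq n-j}f^{\lambda/(n-j)}s_\lambda,\qquad\text{with }\ f^{\bar\lambda}\leq f^{\lambda/(n-j)}\leq m^{10}f^{\bar\lambda}\ \text{ at these levels}.
\end{equation}
Once \eqref{eq:layer} holds for $j$, it follows that
\begin{equation}\label{eq:mass}
\sum_{\lambda_1\geq n-j}f^{\bar\lambda}\phi(s_\lambda)\leq\phi(h_{n-j}h_1^m)=\Theta_j(1)\leq b^{2j}.
\end{equation}
The same bound holds for $\phi_0$, so \eqref{eq:E} is automatic for $j\leq3$.

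By Pieri's rule, for $\nu\vdash m$ we have $h_{n-j}s_\nu=s_{(n-j,\nu)}+R_\nu$, where $R_\nu$ is a sum of Schur functions of level less than $j$. Thus \eqref{eq:layer} asks for integers $y_\nu=\phi(s_{(n-j,\nu)})\geq0$ with
\[
\sum_\nu y_\nu\chi^\nu|_{S_j}=\Theta\coloneqq\Theta_j-\sum_\nu\phi(R_\nu)\chi^\nu|_{S_j}.
\]
The sum $\sum_\nu f^\nu R_\nu$ is the part of $h_{n-j}h_1^m$ of level less than $j$. By \eqref{eq:skew} and \eqref{eq:mass}, the values of $\Theta-\Theta_j$ are therefore bounded by $m^{10}b^{2j-2}$.

For $j\leq2$, this bound and \eqref{eq:Theta} show that $\Theta$ is a genuine character. It is then the restriction of a sum of trivial and sign characters of $S_m$.

For $j=3$, we have $\Theta(1)\sim n^6/24$, and the other values of $\Theta$ are $O(n^5)$. Choose $\nu\vdash m$ such that $\chi^\nu$ has degree $\delta\coloneqq\delta_m$ and takes a negative value $-u$ on $3$-cycles. Then $u\geq3\delta/m^3$ by \eqref{eq:3cycle}, and $\delta\leq m^3\delta_k=O(n^6/k^5)$. The character $\xi\coloneqq(\chi^\nu+\sgn\cdot\chi^\nu)|_{S_3}$ vanishes on transpositions and contains $\chi^{21}$ with multiplicity $d\coloneqq(2\delta+2u)/3\leq2\delta$.

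The multiplicity of $\chi^{21}$ in $\Theta$ is asymptotic to $n^6/72$. Write it as $Qd+r$ with integers $Q$ and $0\leq r<d$. Since $\chi^{(m-1,1)}|_{S_3}=\chi^{21}+k\chi^{3}$, there are integers $\alpha$ and $\beta$ with
\[
\Theta-Q\xi-r\chi^{(m-1,1)}|_{S_3}=\alpha+\beta\sgn.
\]
Evaluating at a $3$-cycle and at a transposition gives
\[
\alpha+\beta=2Qu+O(n^5+k\delta),\qquad\alpha-\beta=O(n^5+k\delta).
\]
Here $Qu$ is at least a positive constant times $n^6/k^3$, whereas $n^5+k\delta=O(n^6/k^4)$. So $\alpha,\beta\geq0$, and $\Theta$ is the restriction of a character of $S_m$.

For $4\leq j\leq9$, put $x_\nu\coloneqq\phi_0(s_{(n-j,\nu)})$. Since $\phi_0$ satisfies \eqref{eq:layer}, we have
\[
\Theta-\sum_\nu x_\nu\chi^\nu|_{S_j}=-\sum_\nu\Delta(R_\nu)\chi^\nu|_{S_j}.
\]
The values of this function are bounded by $m^{10}E_{j-1}\leq n^{6+o(1)}$. By Lemma~\ref{lem:large}(1), $x_\nu$ is at least a positive constant times $n^8f^\nu/m!$. In view of \eqref{eq:sizes}, Lemma~\ref{lem:round} applies with some $B\leq n^{6+o(1)}$. It provides the $y_\nu$, and it gives \eqref{eq:E}.

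\medskip

\textsf{Step 2: the remaining levels.} The $s_\lambda$ of level at most $9$ have the same $\Z$-span as the $h_\mu$ of level at most $9$. We may therefore complete the definition of $\phi$ by setting
\[
\phi(h_\mu)\coloneqq\lfloor\phi_0(h_\mu)\rfloor\qquad(\mu\vdash N,\ \mu_1<n-9).
\]
We check \eqref{eq:target} for $g=h_\eta$ with $\eta\vdash n$. If $\eta_1\geq n-9$, it holds by Step 1. Otherwise $\phi_0(h_1^kh_\eta)=\varepsilon(h_\eta)/b$ is already an integer, and it holds by definition.

It remains to prove that $\phi(s_\lambda)\geq0$ at each level $j\geq10$. We have $|\Delta(h_\mu)|\leq n^{6+o(1)}$ for all $\mu\vdash N$. This is clear at levels above $9$. At the other levels $h_{n-9}h_1^{k+9}-h_\mu$ is Schur-positive, so the bound follows from \eqref{eq:E} and \eqref{eq:skew}.

Expand the Jacobi--Trudi determinant of $s_\lambda$, starting from its last row. In row $i\geq2$, at most $\lambda_i+1$ nonzero entries are still available, and in the first row only one is left. So there are at most $\prod_{i\geq2}(\lambda_i+1)\leq2^{j+k}$ nonzero terms, and
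\begin{equation}\label{eq:error}
|\Delta(s_\lambda)|\leq2^jn^{6+o(1)},
\end{equation}
uniformly in $\lambda$. For $10\leq j\leq\sqrt n$, Lemma~\ref{lem:large}(1), the inequality $(j+k)!\leq2^{j+k}j!\,k!$ and \eqref{eq:sizes} give
\[
\frac{\phi_0(s_\lambda)}{2^j}\geq n^{-12-o(1)}\frac{n^{2j}}{4^j(j+1)!\,j!}\geq n^{8-o(1)}.
\]
The last step holds because the fraction increases with $j$ in this range. For $j>\sqrt n$, Lemma~\ref{lem:large}(2) gives $\phi_0(s_\lambda)/2^j\geq(\ee/2)^{\sqrt n}\ee^{-O(\log^2n)}$. In both ranges $\phi_0(s_\lambda)$ exceeds the bound in \eqref{eq:error}, so $\phi(s_\lambda)\geq0$. This completes the construction.

\medskip

Finally, $K\coloneqq\kappa(n)$ satisfies $\delta_K\leq n^6<(K+1)^8\delta_{K+1}$. Lemma~\ref{lem:delta} gives $\log\delta_K=\frac12K\log K+O(K)$, so $K(\log K+O(1))=12\log n$. Taking logarithms, we get $\log K=\log\log n-\log\log\log n+O(1)$, and the asymptotic formula follows. \qed

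\section{Actions on sets}\label{sec:sets}

We keep the notation $b=n+1$. The obstruction for actions on sets is arithmetic.

\begin{lemma}\label{lem:inverse}
Suppose that $\PF_n$ is the restriction of an $S_{n+2}$-set $X$. Then for every prime $p$ with $(n+2)/2<p\leq n$, there is an integer $y$ with $0\leq y\leq(b+1)/2$ and $by\equiv1\pmod p$.
\end{lemma}

\begin{proof}
Split the $n+2$ letters into a set $A$ of size $p$ and a set $B$ of size $n+2-p\geq2$. Let $\alpha$ and $\beta$ be cycles with supports $A$ and $B$. Let $Y\subseteq X$ be the set of points fixed by both, and put $y\coloneqq|Y|$.

Each of $\alpha$ and $\beta$ fixes at least two letters, so each lies in a conjugate of $S_n$. By \eqref{eq:char}, $\beta$ has $b^{p-2}$ fixed points in $X$. The element $\alpha$ has order $p$ and permutes these points, so $y\equiv b^{p-2}\pmod p$. Since $b/2<p<b$, we have $p\nmid b$, and thus $by\equiv1\pmod p$.

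A parking function that is fixed by a cycle is fixed by all permutations of the support of that cycle. Hence $Y$ is fixed pointwise by $S_A\times S_B$. Choose $i\in A$ and $j\in B$, and let $Z$ be the set of points fixed by $S_{A\setminus\{i\}}\times S_{B\setminus\{j\}}$. Then $|Z|=b$ by \eqref{eq:char}, and $Z$ contains both $Y$ and $(i\,j)Y$. A point of $Y\cap(i\,j)Y$ is fixed by $S_A$, by $S_B$, and by $(i\,j)S_A(i\,j)$, and these groups generate $S_{n+2}$. Only one parking function is fixed by $S_n$, so there is at most one such point. Therefore $2y-1\leq b$.
\end{proof}

\begin{example}
Take $n=15$ and $p=11$. The inverse of $16$ modulo $11$ is $9>17/2$. So $\PF_{15}$ is not the restriction of an $S_{17}$-set, although $\rho_{15}$ extends to $S_{17}$.
\end{example}

\subsection*{Proof of Theorem~\ref{thm:sets}}
We use the following estimate of Fouvry and Shparlinski \cite{FS11} for Kloosterman sums over primes. For each $\epsilon>0$,
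\[
\sum_{\substack{x\leq p<2x\\ p\nmid q}}\exp\Bigl(\frac{2\pi i\,h\bar p}q\Bigr)=O\bigl((x^{15/16}+x^{2/3}q^{1/4})\,q^\epsilon\bigr),
\]
uniformly for $\GCD(h,q)=1$ and $q^{3/4}\leq x\leq q^{4/3}$. Here $\bar p$ is the inverse of $p$ modulo $q$.

Fix an integer $h\neq0$, and now let $\bar p\in\{1,\dots,b-1\}$ be the inverse of $p$ modulo $b$. Apply the estimate with modulus $b/\GCD(h,b)$ on dyadic ranges, bounding the primes below $2b^{3/4}$ trivially. Taking the difference of the sums up to $b$ and up to $3b/4$, we find that the sum of $\exp(2\pi ih\bar p/b)$ over the primes $p\in(3b/4,b)$ is $O(b^{15/16+\epsilon})$. The number of these primes is asymptotic to $b/(4\log b)$. By Weyl's criterion, the fractions $\bar p/b$ become equidistributed in $[0,1]$ as $b\to\infty$.

So for large $b$ there is a prime $p\in(3b/4,b)$ with $\bar p<b/4$. The integer $y\coloneqq\bigl(1+p(b-\bar p)\bigr)/b$ satisfies $by\equiv1\pmod p$ and $9b/16<y<p$. It is therefore the least nonnegative inverse of $b$ modulo $p$, and it exceeds $(b+1)/2$. Lemma~\ref{lem:inverse} completes the proof. \qed

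\section{Final remarks}

Adams, Dorsam, Levitsky and Mann \cite[Conjecture 1.1]{ADLM26} conjecture that the representation $\C[(\Z/m\Z)^n]$ of the hyperoctahedral group $B_n$ always extends to $B_{n+1}$. This has a short proof. The representation is $E^{\otimes n}$, where $E=\C[\Z/m\Z]$. Split $E$ into $m$ lines that are stable under $B_1$, and label them by the residues modulo $m$. The part of $E^{\otimes(n+1)}$ with total label $0$ is stable under $B_{n+1}$, and it restricts to $E^{\otimes n}$.

For odd $m$, which includes the type $B$ parking space, our method adds two letters. Identify the $+1$ and $-1$ eigenspaces of $B_1$ on $E$ with $V_{(m+1)/2}$ and $V_{(m-1)/2}$. Then $E$ has $\mathfrak{sl}_2$-character $W$, with $b=m$. By Lemma~\ref{lem:psi}, the construction of Proposition~\ref{prop:coprime}, applied to $E^{\otimes(n+2)}$, gives an extension to $B_{n+2}$.

\medskip

A remark in the introduction of \cite{ADLM26} states, without proof, that the action of $S_{11}$ on $\C[(\Z/8\Z)^{10}]$ does not extend to $S_{12}$. If this action is $\rho_{11,8}$, the statement conflicts with Theorem~\ref{thm:two}, and one can see directly that it fails. Indeed, $\rho_{11,8}\cong\rho_{11,2}^{\otimes3}$, and $\rho_{11,2}$ extends to $S_{12}$ by \cite{KT21} because $2\mid12$.

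\medskip

Some questions remain open. We have not made the lower bounds on $n$ in Theorems~\ref{thm:growth} and~\ref{thm:sets} explicit, and Theorem~\ref{thm:growth} leaves a factor $k^8$ between its two conditions. By Lemma~\ref{lem:delta}, the sequence $(\delta_k/\sqrt{k!})^{1/k}$ lies between $(3\ee/2)^{-1/2}$ and $1$. Does it converge? Its limit would identify the $O(1)$ term in the formula for $\kappa(n)$.

\end{document}
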